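\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Iim}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ms}{m_{\mathrm{s}}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{kor}[thrm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Selberg zeta functions on hyperbolic manifolds with cusps]
{Selberg zeta functions on odd-dimensional hyperbolic manifolds with cusps: a short proof}
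\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfaff showed that the Selberg zeta functions $Z(s,\sigma)$ of an odd-dimensional
hyperbolic manifold of finite volume with unipotent cusp groups are meromorphic on
$\C$, and he determined their zeros and poles. His proof rests on Hoffmann's invariant
trace formula and on Hoffmann's Fourier transform of weighted orbital integrals. We
derive the same theorem, with all orders, from the classical trace formula. The cusp
term is evaluated by Green's formula for an ordinary differential equation, and all
Gamma factors come from one elementary integral over a hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $d=2n+1\geq3$, $G=\Spin(d,1)$ and $K=\Spin(d)$. We consider a hyperbolic manifold
$X=\Gamma\backslash G/K$ with $p$ cusps, where $\Gamma\subset G$ is a torsion-free
lattice. Throughout we suppose that
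\begin{equation}\label{neat}
\Gamma\cap P=\Gamma\cap N_P
\end{equation}
for each $\Gamma$-cuspidal parabolic subgroup $P$ with unipotent radical $N_P$.

Let $MAN$ be the standard parabolic subgroup. The closed geodesics of $X$ correspond to
the conjugacy classes $[\gamma]$ of semisimple elements $\gamma\neq1$ of $\Gamma$. Such
an element is conjugate in $G$ to some $m_\gamma a_\gamma\in MA$, where $\Ad(a_\gamma)$
acts on $\mathfrak n$ by $e^{\ell(\gamma)}$ and $\ell(\gamma)$ is the length of the
geodesic. For a finite-dimensional unitary representation $\sigma$ of $M$ and
$\Real(s)>2n$, the Selberg zeta function is
\[
Z(s,\sigma)=\prod_{[\gamma]\ \mathrm{prime}}\ \prod_{k=0}^\infty
\det\Bigl(\Id-\sigma(m_\gamma)\otimes
S^k\Ad(m_\gamma a_\gamma)|_{\bar{\mathfrak n}}\,e^{-(s+n)\ell(\gamma)}\Bigr).
\]
We give a new proof of the following result \cite[Theorem 1.1]{Pf}.

\begin{thrm}[Pfaff]\label{main}
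The function $Z(s,\sigma)$ extends meromorphically to $\C$. Its divisor is the sum of
three parts, which are determined respectively by
\begin{itemize}
\item the eigenvalues of a graded Laplace type operator $A(\sigma)$ and of a twisted
Dirac operator $D(\sigma)$ on a bundle $E(\sigma)$ over $X$;
\item the poles of the scattering matrix $\mathbf C(\nu_\sigma:\sigma:s)$, where
$\nu_\sigma$ is the smallest $K$-type containing $\sigma$;
\item the number $p$: this part is $p$ times a divisor that depends only on $\sigma$.
\end{itemize}
\end{thrm}

Since $Z(s,\sigma)$ is multiplicative in $\sigma$, we take $\sigma$ irreducible. The
precise form of the result, which is \cite[Theorem 9.2]{Pf}, is Theorem \ref{precise}
in the last section.

For compact $X$ the continuation is due to Fried \cite{Fr}, and the description of the
divisor by $A(\sigma)$ and $D(\sigma)$ to Bunke and Olbrich \cite{BO}. In the presence
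of cusps, Gangolli and Warner \cite{GW} treated the trivial representation, and Gon and
Park \cite{GP} the exterior powers. The obstacle for general $\sigma$ is the weighted
orbital integral in the trace formula. The only earlier proof we know, that of
\cite{Pf}, handles it with Hoffmann's invariant trace formula \cite{Ho2} and Hoffmann's
computation of the Fourier transform \cite{Ho1}. The resulting digamma functions have
polynomial coefficients. They are rearranged in \cite{MP}, and a further argument shows
that their residues are integers. That proof also uses the $c$-functions of \cite{EKM}
and the product expansion of the scattering determinant from \cite{Mu}, and it continues
a symmetric and an antisymmetric zeta function separately.

We need none of these steps. Our argument is as follows. The weighted orbital integral
of $f$ is the integral of $f$ against $\log|x|$ over $\bar N\cong\R^{2n}$. After a
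Euclidean Fourier transform it becomes a superposition of truncated $L^2$-norms of
solutions of an ordinary differential equation. Green's formula expresses these norms by
the logarithmic derivative of a reflection coefficient $S(\sigma:s)$. In polar
coordinates, $S(\sigma:s)$ is given by the same hemisphere integral as the $c$-function,
one dimension lower, and we evaluate both at once. The cusps therefore enter the trace
formula through the logarithmic derivative of one meromorphic function, a root of
$\det\mathbf C$ multiplied by $(\det S)^p$. Its residues are automatically integers. One
test function and one shift of contour then give the theorem, for integral and
half-integral weights alike.

We quote only classical results, all of which also underlie \cite{Pf}: the non-invariant
trace formula with the basic theory of Eisenstein series, the Plancherel formula, the
irreducibility of the unitary principal series, and the local properties of $A(\sigma)$
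and $D(\sigma)$ known from the compact case. Each is stated where it is needed.

Several ingredients that we prove have precedents. The formulas of Lemma \ref{hemi} are
due to Eguchi, Koizumi and Mamiuda \cite{EKM}, and our recursion is of the kind
introduced in \cite{BOO}. The operator $S(\sigma:s)$ is the Fourier multiplier of a
normalized Knapp--Stein operator; such multipliers were computed by Arends, Bang-Jensen
and Frahm \cite{ABF}. Lemma \ref{green} is a Maass--Selberg relation for Whittaker
functions, an idea of Harish-Chandra, see \cite{Ba}. The factorization \eqref{factor} is
a simple case of \cite[Theorem 7.1]{Ho2}. Our test functions are those of \cite{BO}, and
the cut-off in the last proof follows Gangolli \cite{Ga}. Our contribution is the direct
evaluation of the cusp term by these means, and the resulting proof.

Section \ref{secpre} fixes the notation. Section \ref{sechemi} evaluates the hemisphere
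integral and section \ref{secwoi} the weighted orbital integral. We insert the result
into the trace formula in section \ref{sectf} and prove the theorem in section
\ref{seczeta}.

\section{Preliminaries}\label{secpre}

\subsection{}
Let $e_0,\dots,e_{2n}$ be the standard basis of $\R^{2n+1}$ and let $\R^{2n}=e_0^\perp$.
We realize $K$ in the Clifford algebra with relations $v^2=-|v|^2$. Then $M=\Spin(2n)$
is the stabilizer of $e_0$. Let $M_1=\Spin(2n-1)$ be the stabilizer of $e_1$ in $M$. The
element $w=e_1e_0^{-1}$ represents the non-trivial element $w_0$ of the restricted Weyl
group. Write $A=\{a_y:y>0\}$, where $\Ad(a_y)=y$ on $\mathfrak n$. By a computation in
$\mathrm{SL}_2(\R)$, there is an $M$-equivariant isomorphism $x\mapsto\bar n_x$ of
$\R^{2n}$ onto $\bar N$ with
\begin{equation}\label{iwasawa}
a_y\bar n_xa_y^{-1}=\bar n_{x/y},\qquad
\bar n_x\in N\,a_{1/(1+|x|^2)}\,\omega_xe_0^{-1},\qquad
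\omega_x:=\frac{e_0+x}{|e_0+x|}.
\end{equation}
The Haar measure is $dg=y^{-2n-1}dx\,dy\,dk$ for $g=\bar n_xa_y^{-1}k$, with
$\vol(K)=1$.

\subsection{}
Let $\sigma\in\hat M$ have highest weight $k_1\geq\dots\geq k_{n-1}\geq|k_n|$. (The
indices in \cite{Pf} are larger by one.) Passing to $w_0\sigma$ changes the sign of
$k_n$. The contragredient $\check\sigma$ is $\sigma$ for even $n$ and $w_0\sigma$ for
odd $n$. Put
\[
l_j:=|k_j|+n-j,\qquad\text{so that}\quad l_1>\dots>l_n\geq0 .
\]
Restriction from $K$ to $M$ and from $M$ to $M_1$ is multiplicity free. In terms of
highest weights, $\sigma\subset\nu\in\hat K$ and $\hat M_1\ni\mu\subset\sigma$ mean
\[
\nu_1\geq k_1\geq\nu_2\geq\dots\geq\nu_n\geq|k_n|
\quad\text{and}\quad
k_1\geq\mu_1\geq k_2\geq\dots\geq\mu_{n-1}\geq|k_n|,
\]
all differences being integers. Let $\nu_\sigma$ have highest weight
$(k_1,\dots,k_{n-1},|k_n|)$. For $\mu\subset\sigma$ put
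\[
I(\mu):=\bigcup_{j<n}\{l\in l_n+\Z:\ \mu_j+n-j\leq l<l_j\}.
\]
The $j$-th set lies in the interval $(l_{j+1},l_j)$, so the union is disjoint. For $n=1$
there is a single $\mu$, and $I(\mu)=\emptyset$.

\subsection{}
The principal series $\pi_{\sigma,\lambda}$ acts by right translation on functions
$F:G\to V_\sigma$ that are left $N$-invariant and satisfy
$F(a_ymg)=y^{n+i\lambda}\sigma(m)F(g)$. Restriction to $K$ identifies these functions
with a space $\mathcal H^\sigma$ that does not depend on $\lambda$. Its $K$-types are
the $\nu\supset\sigma$, each occurring once. The Casimir element $\Omega$, normalized
for curvature $-1$, acts by $c(\sigma)-\lambda^2$ with a real constant
$c(\sigma)=c(w_0\sigma)$. For real $\lambda$ the representation is irreducible \cite{KS}
and unitary for the norm
\begin{equation}\label{norm}
\int_{\R^{2n}}|F(\bar n_x)|^2dx=c_0\int_K|F(k)|^2dk,\qquad
c_0:=\int_{\R^{2n}}(1+|x|^2)^{-2n}dx .
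\end{equation}

A \emph{test function} is a $K$-finite $f\in C_c^\infty(G)$ that is invariant under
conjugation by $K$. For such $f$ the operator $\pi_{\sigma,\lambda}(f)$ is scalar on
each $K$-type $\nu$. We denote its trace there by $\Theta^\nu_{\sigma,\lambda}(f)$ and
put $\Theta_{\sigma,\lambda}=\sum_\nu\Theta^\nu_{\sigma,\lambda}$. These traces are
Schwartz functions of $\lambda$, and they vanish for all but finitely many
$(\sigma,\nu)$. The Plancherel formula \cite[Theorem 13.2]{Kn}, whose constant can be
read off from the spherical case, is
\begin{equation}\label{planch}
f(g)=\frac{c_0}{4\pi^{2n+1}}\sum_{\sigma\in\hat M}\dim\sigma\int_\R
\Tr\bigl(\pi_{\sigma,\lambda}(f)\pi_{\sigma,\lambda}(g^{-1})\bigr)
\prod_{j=1}^n(\lambda^2+l_j^2)\,d\lambda .
\end{equation}

\subsection{}\label{operators}
We recall the operators of Bunke and Olbrich \cite[Chapter 1]{BO}. There are unique
$m_\nu\in\{0,\pm1\}$, almost all zero, such that $\sum_\nu m_\nu\,\nu|_M$ equals
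$\sigma$ if $\sigma=w_0\sigma$, and $\sigma+w_0\sigma$ otherwise. Let
$V=\bigoplus_{m_\nu\neq0}V_\nu$, graded by the sign of $m_\nu$. Let $E(\sigma)$ be the
associated bundle over $X$, and let $A(\sigma)=-\Omega+c(\sigma)$ act on its sections.
This operator is of Laplace type and is bounded below. We write $\ms(a)$ for the graded
dimension of its $L^2$-eigenspace with eigenvalue $a$.

If $\sigma\neq w_0\sigma$, then $V$ is the tensor product of the spin representation
$\kappa$ with the $K$-type $\nu'$ of highest weight $(|k_j|-\frac12)_j$. On $M$ one has
$\nu'\otimes(\kappa^+-\kappa^-)=\pm(\sigma-w_0\sigma)$, where $\kappa^\pm$ are the
half-spin representations. The twisted Dirac operator $D(\sigma)$ satisfies
$D(\sigma)^2=A(\sigma)$. For $\pi=\pi_{\sigma',\lambda}$ it induces an operator $D_\pi$
on $(\mathcal H^{\sigma'}\otimes V)^K\cong(V_{\sigma'}\otimes V)^M$. This operator is
$\pm\lambda$ times the chirality, plus a term that reverses the chirality. Hence, with
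the sign of $D(\sigma)$ chosen as in \cite{Pf},
\begin{equation}\label{dirac}
\Tr D_\pi=\lambda\,(\delta_{\sigma',\check\sigma}-\delta_{\sigma',w_0\check\sigma}),
\end{equation}
see \cite[Proposition 3.6]{MS}. We write $d(r)$ for the multiplicity of $r$ as an
$L^2$-eigenvalue of $D(\sigma)$.

\subsection{}
The number of closed geodesics of length at most $R$ is $O(e^{2nR})$. Let $\gamma_0$ be
the prime element of which $\gamma$ is a positive power. Expanding the logarithm of the
Euler product gives, for $\Real(s)>2n$,
\begin{equation}\label{logder}
\frac{Z'}{Z}(s,\sigma)=\sum_{[\gamma]}L(\gamma,\sigma)e^{-s\ell(\gamma)},\qquad
L(\gamma,\sigma):=\frac{\ell(\gamma_0)\Tr\sigma(m_\gamma)\,e^{-n\ell(\gamma)}}
{\det(\Id-\Ad(m_\gamma a_\gamma)|_{\bar{\mathfrak n}})}.
\end{equation}

\section{An integral over a hemisphere}\label{sechemi}

Let $\tau$ be an irreducible representation of $\Spin(m)$ and let $e\in\R^m$ be a unit
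vector. Write $\omega_0=\langle\omega,e\rangle$. For $\Real(\alpha)>-1$ put
\[
B_\tau(\alpha):=\int_{|\omega|=1,\ \omega_0>0}\omega_0^\alpha\,\tau(\omega e^{-1})\,d\omega .
\]
This operator commutes with the stabilizer $\Spin(m-1)$ of $e$. It therefore acts on
each constituent $\upsilon$ of $\tau|_{\Spin(m-1)}$ by a scalar
$B_\tau(\upsilon:\alpha)$. We need the two cases $(m,\tau,e)=(2n+1,\nu,e_0)$ and
$(2n,\sigma,e_1)$.

\begin{lem}\label{hemi}
For $\mu\subset\sigma\subset\nu$ one has
\begin{align}
c_\nu(\sigma:s):=B_\nu(\sigma:2s-1)&=\pi^n\prod_{j=1}^n\Bigl(\frac1{s+l_j}
\prod_{l=l_j+1}^{\nu_j+n-j}\frac{s-l}{s+l}\Bigr),\label{odd}\\
B_\sigma(\mu:2s)&=\frac{\pi^n\,4^{-s}\,\Gamma(2s+1)}{\Gamma(s+1+l_n)\Gamma(s+1-l_n)}
\prod_{j<n}\frac1{s+l_j}\prod_{l\in I(\mu)}\frac{s-l}{s+l}.\label{even}
\end{align}
\end{lem}

\begin{proof}
We first compare neighbouring constituents. Complete $b_0=e$ to an orthonormal basis
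$(b_i)$. For distinct $i,j\geq1$ put $X_i=d\tau(\frac12b_0b_i)$ and
$Y_{ji}=d\tau(\frac12b_jb_i)$, and let $Y_{ii}=0$. Write $R=\tau(\omega e^{-1})$ and
$B=B_\tau(\alpha)$, and let braces denote anticommutators. For $\Real(\alpha)>1$ we have
\[
\omega_0[X_i,R]+\sum_{j\geq1}\omega_j\{Y_{ji},R\}=0,\qquad
\alpha\int\omega_0^{\alpha-1}\omega_jR\,d\omega=\{X_j,B\}.
\]
The first identity holds because $\omega$ anticommutes with $[\omega,b_i]$, while $e$
anticommutes with $b_0b_i$ and commutes with $b_jb_i$. The second is an integration by
parts along the rotation generated by $\frac12b_0b_j$, under which $\omega_0$ and $R$
have derivatives $-\omega_j$ and $\{X_j,R\}$.

The Casimir operator $\Omega'=-\sum_{i<j}Y_{ij}^2$ of $\Spin(m-1)$ satisfies
$[\Omega',X_i]=\sum_j\{Y_{ji},X_j\}$, and $B$ commutes with the $Y_{ji}$. Integrating
the first identity against $\alpha\omega_0^{\alpha-1}$ thus gives
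\[
\alpha[X_i,B]+\{[\Omega',X_i],B\}=0 .
\]
Suppose that some $X_i$ has a non-zero block from $\upsilon$ to
$\upsilon'\neq\upsilon$. Then
\[
(\alpha+\delta)B_\tau(\upsilon:\alpha)=(\alpha-\delta)B_\tau(\upsilon':\alpha),\qquad
\delta:=\upsilon'(\Omega')-\upsilon(\Omega').
\]
Such blocks connect all constituents, since $\tau$ is irreducible. As
$\upsilon'\subset\upsilon\otimes\C^{m-1}$, the two highest weights differ by $1$ in a
single entry. For $m=2n+1$, raising $l_j$ by one gives $\delta=2l_j+1$, and the step
from $k_n=-\frac12$ to $k_n=\frac12$ gives $\delta=0$. For $m=2n$, raising $\mu_j$ by
one gives $\delta=2(\mu_j+n-j)$. The right sides of \eqref{odd} and \eqref{even} obey
these recursions. So it suffices to compute $\langle Bv,v\rangle$ for a unit highest
weight vector $v$ of $\tau$. Let $(\tau_1,\dots,\tau_n)$ be its weight and let $r$ be
the rank of $\Spin(m-1)$. Then $v$ lies in the constituent of highest weight
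$(\tau_1,\dots,\tau_r)$.

Write $\R^m=\C^r\oplus\R$ or $\C^r\oplus\C$, with $e=(0,1)$ and $\omega=(z,\zeta)$. Put
$t_0=1$ and $t_j=1-|z_1|^2-\dots-|z_j|^2$. Then $\zeta=\sqrt{t_r}\,e^{i\theta}$, where
$\theta=0$ for odd $m$ and $|\theta|<\pi/2$ for even $m$. We claim that
\[
\langle\tau(\omega e^{-1})v,v\rangle
=e^{\pm2i\tau_n\theta}\prod_{j\leq r}(t_j/t_{j-1})^{\tau_j}.
\]
Both sides are multiplicative in the highest weight, so two cases suffice. For
$\tau=\Lambda^j\C^m$ with $j\leq r$, the element $\omega e^{-1}$ acts as a product of
two reflections, and the left side is $\det(\delta_{ab}-z_a\bar z_b)_{a,b\leq j}=t_j$.
For a spin or half-spin representation the left side is linear in $\omega$. The
$z$-part acts by root vectors, so the value is $\zeta$ or $\bar\zeta$. This proves the
claim.

The measure $d\omega$ is $t_r^{-1/2}dz$ for odd $m$ and $dz\,d\theta$ for even $m$, and
$dz$ pushes forward to $\pi^rdt_1\cdots dt_r$. Successive integration gives
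\[
\int_{1>t_1>\dots>t_r>0}t_r^{a-1}\prod_{j\leq r}(t_j/t_{j-1})^{\tau_j}\,dt
=\prod_{j\leq r}\frac1{a+\tau_j+r-j}.
\]
With $a=s$ we obtain \eqref{odd}. With $a=s+1$ we obtain \eqref{even}, by Cauchy's
integral
\[
\int_{-\pi/2}^{\pi/2}(\cos\theta)^{2s}e^{2ik\theta}d\theta
=\frac{\pi\,4^{-s}\,\Gamma(2s+1)}{\Gamma(s+1+k)\Gamma(s+1-k)}.\qedhere
\]
\end{proof}

Let $S(\sigma:s)$ be the endomorphism of $V_\sigma$ that acts on $\mu\subset\sigma$ by
the scalar
\begin{equation}\label{defS}
e^{-i\pi l_n}\,4^{-s}\,\frac{\Gamma(l_n-s)}{\Gamma(l_n+s)}\prod_{l\in I(\mu)}\frac{s-l}{s+l}.
\end{equation}

\begin{kor}\label{mult}
For $0<\Real(s)<\frac12$ one has
\[
\int_{\R^{2n}}|x|^{-2n-2s}\,\sigma\Bigl(\frac{x}{|x|}e_1^{-1}\Bigr)(e^{-ix_1}-1)\,dx
=c_{\nu_\sigma}(\sigma:s)\,S(\sigma:s).
\]
\end{kor}

\begin{proof}
The integral converges absolutely. Substitute $x=t\omega/\langle\omega,e_1\rangle$, with
$t\in\R$ and $\omega$ in the hemisphere around $e_1$. Since
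$\sigma(-1)=e^{2\pi il_n}$, we get $B_\sigma(2s)$ times
\[
\int_0^\infty t^{-2s-1}\bigl((e^{-it}-1)+e^{2\pi il_n}(e^{it}-1)\bigr)dt
=2e^{i\pi l_n}\Gamma(-2s)\cos\pi(s-l_n).
\]
By the reflection formula, the product of this factor with
$\Gamma(2s+1)/\Gamma(s+1-l_n)$ is $e^{-i\pi l_n}\Gamma(l_n-s)$. Now use Lemma
\ref{hemi}.
\end{proof}

For $\nu\supset\sigma$ we put
\[
\rho_\nu(s):=c_\nu(\sigma:s)/c_{\nu_\sigma}(\sigma:s),\qquad
S_\nu(\sigma:s):=\rho_\nu(s)^{-1}S(\sigma:s).
\]
The explicit formulas show that $1/c_\nu$ and $S_\nu$ are holomorphic for
$|\Real(s)|<\frac12$. On $i\R$ the matrix $S_\nu$ is unitary, its logarithmic derivative
grows at most logarithmically, and
\begin{equation}\label{abs}
|c_\nu(\sigma:i\lambda)|^{-2}=\pi^{-2n}\prod_j(\lambda^2+l_j^2).
\end{equation}

\section{The weighted orbital integral}\label{secwoi}

For a test function $f$ put
\[
T(f):=\int_{\R^{2n}}f(\bar n_x)\,dx,\qquad
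T_{\log}(f):=\int_{\R^{2n}}f(\bar n_x)\log|x|\,dx .
\]
We shall express both integrals by the traces $\Theta^\nu_{\sigma,\lambda}(f)$.

Fix $\sigma\subset\nu$ and let $\pr:V_\nu\to V_\sigma$ be the orthogonal projection. We
give $\Hom(V_\nu,V_\sigma)$ the inner product $\langle U,U_1\rangle=\Tr UU_1^*$. Let
$F_s$ be the left $N$-invariant function on $G$ with $F_s(a_yk)=y^{n+s}\pr\nu(k)$. The
$K$-type $\nu$ of $\pi_{\sigma,-is}$ consists of the functions $F_s(\cdot)v$,
$v\in V_\nu$. By \eqref{iwasawa},
\[
u_s(x):=F_s(\bar n_x)=(1+|x|^2)^{-n-s}\pr\nu(\omega_xe_0^{-1}).
\]
The substitution $\omega=\omega_x$, $d\omega=(1+|x|^2)^{-n-1/2}dx$, gives
\begin{equation}\label{intu}
\int_{\R^{2n}}u_s(x)\,dx=c_\nu(\sigma:s)\pr\qquad(\Real(s)>0).
\end{equation}
The derivatives of $u_s$ of order $k$ are
$O\bigl((1+|s|)^k(1+|x|)^{-2n-2\Real(s)-k}\bigr)$. Integrating by parts, we see that the
Fourier transform $\hat u_s(\xi)=\int u_s(x)e^{-i\langle x,\xi\rangle}dx$ is smooth for
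$\xi\neq0$ and holomorphic in $s$. It decreases rapidly with all derivatives as
$\xi\to\infty$, with bounds that are polynomial in $s$ on vertical strips. We define the
Whittaker function
\[
W_s(y):=c_\nu(\sigma:s)^{-1}\,y^{-s}\,\hat u_s(ye_1),\qquad y>0 .
\]
A dot will denote $y\partial_y$ and a prime $\partial_s$.

\begin{lem}\label{asym}
For $|\Real(s)|\leq\frac18$ one has
\[
W_s(y)=y^{-s}\pr+y^sS_\nu(\sigma:s)\pr\nu(w)+y^{-s}E_s(y),
\]
where $E_s$ is holomorphic in $s$ and $|E_s|+|\dot E_s|\leq C(1+|s|)^{n+2}y^{1/2}$. If
$\sigma=w_0\sigma$, then $S_\nu(\sigma:0)\pr\nu(w)=-\pr$.
\end{lem}

\begin{proof}
The leading term of $u_s$ at infinity is
\[
q_s(x)=|x|^{-2n-2s}\pr\nu\Bigl(\frac x{|x|}e_0^{-1}\Bigr)
=|x|^{-2n-2s}\sigma\Bigl(\frac x{|x|}e_1^{-1}\Bigr)\pr\nu(w).
\]
Put $r_s=u_s-q_s$ and
\[
E_s(y):=c_\nu(\sigma:s)^{-1}\int_{\R^{2n}}r_s(x)(e^{-iyx_1}-1)\,dx .
\]
Rescaling $x$ shows that $\dot E_s$ is the same integral with $r_s$ replaced by
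$-(2n+x\cdot\partial_x)r_s$. Both of these functions are bounded by $C(1+|s|)^2$ times
$|x|^{-2n-1/4}$ for $|x|\leq1$, and by $C(1+|s|)^2$ times $|x|^{-2n-3/4}$ for
$|x|\geq1$. Since $|e^{-iyx_1}-1|\leq2|yx|^{1/2}$, the estimate and the holomorphy
follow. The formula for $W_s$ holds for $\Real(s)>0$ by \eqref{intu} and Corollary
\ref{mult}, and hence on the whole strip. If $\sigma=w_0\sigma$, then $l_n=0$ and
$1/c_\nu$ vanishes at $s=0$. Thus $W_0=E_0=0$, which gives the last assertion.
\end{proof}

Put $\vartheta(\lambda):=\langle S_\nu(\sigma:i\lambda)\pr\nu(w),\pr\rangle$. This
function is smooth and bounded. It vanishes if $\sigma\neq w_0\sigma$, because $\nu(w)$
maps $V_\sigma$ to $V_{w_0\sigma}$. If $\sigma=w_0\sigma$, then
$\vartheta(0)=-\dim\sigma$.

\begin{lem}\label{green}
For real $\lambda\neq0$ and $0<\epsilon<1$ one has
\[
\int_\epsilon^\infty|W_{i\lambda}|^2\frac{dy}y=-2\dim\sigma\log\epsilon
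-\Tr(S_\nu^{-1}S_\nu')(\sigma:i\lambda)
-\frac{\Iim(\epsilon^{2i\lambda}\vartheta(\lambda))}\lambda
+O\bigl(\epsilon^{1/2}(1+|\lambda|)^{2n+4}\bigr).
\]
\end{lem}

\begin{proof}
On functions with $F(gk)=F(g)\nu(k)$, the Casimir element acts in the coordinates
$\bar n_xa_y^{-1}$ by
\[
\Omega F=\ddot F-2n\dot F+y^2\sum_i\partial_{x_i}^2F+y\sum_i(\partial_{x_i}F)Q_i+FQ_0 .
\]
Here $Q_0$ is the Casimir operator of $M$ on $V_\nu$, and the other $Q_i$ lie in
$d\nu(\mathfrak k)$ and so are skew-Hermitian. We have $\Omega F_s=(s^2+c(\sigma))F_s$
and $F_s(\bar n_xa_y^{-1})=y^{-n-s}u_s(x/y)$. The Fourier transform of this function in
$x$, taken at $e_1$, is $c_\nu(\sigma:s)y^nW_s(y)$. Hence $W=W_s$ solves
\[
\ddot W=s^2W+WQ(y),
\]
where $Q(y)$ is Hermitian and independent of $s$. Differentiate this equation in $s$ and
put $s=i\lambda$. Green's formula gives
\[
2s\int_\epsilon^\infty|W|^2\frac{dy}y
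=\bigl(\langle W',\dot W\rangle-\langle\dot W',W\rangle\bigr)\big|_{y=\epsilon}.
\]
Let $U_-=y^{-s}\pr$ and $U_+=y^sS_\nu\pr\nu(w)$. By Lemma \ref{asym} and Cauchy's
estimate, replacing $W$ by $U_-+U_+$ changes the right side by $o(1)$ as
$\epsilon\to0$. Since $\dot U_\pm=\pm sU_\pm$, $\bar s=-s$ and $|U_+|=|U_-|$, the right
side then becomes
\[
2s\bigl(\langle U_-',U_-\rangle-\langle U_+',U_+\rangle\bigr)
-2i\Iim\langle U_+,U_-\rangle .
\]
Dividing by $2s$, we obtain the asserted formula for fixed $\lambda$ with an error
$o(1)$. The operator $-\epsilon\partial_\epsilon$ sends the sum of its three main terms
to $|U_-+U_+|^2$. So the error equals $\int_0^\epsilon(|U_-+U_+|^2-|W|^2)\,dy/y$, and
Lemma \ref{asym} gives the uniform bound.
\end{proof}

\begin{prop}\label{woi}
There is a constant $b=b(n)$ such that for every test function $f$
\begin{align*}
T(f)&=\frac1{2\pi}\sum_\sigma\dim\sigma\int_\R\Theta_{\sigma,\lambda}(f)\,d\lambda,\\
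T_{\log}(f)&=b\,T(f)+\frac1{4\pi}\sum_{\sigma\subset\nu}\int_\R
\Theta^\nu_{\sigma,\lambda}(f)\Tr(S_\nu^{-1}S_\nu')(\sigma:i\lambda)\,d\lambda
+\frac14\sum_{\sigma=w_0\sigma}\dim\sigma\;\Theta_{\sigma,0}(f).
\end{align*}
\end{prop}

\begin{proof}
The function $\phi(x)=f(\bar n_x)$ is smooth, radial and compactly supported. By
\eqref{norm} and Schur orthogonality, $F_{i\lambda}(\cdot)v$ has squared norm
$c_0|v|^2\dim\sigma/\dim\nu$. Therefore
\[
\Tr\bigl(\pi_{\sigma,\lambda}(f)\pi_{\sigma,\lambda}(\bar n_x)\bigr)
=\sum_{\nu\supset\sigma}\frac{\Theta^\nu_{\sigma,\lambda}(f)}{c_0\dim\sigma}
\int_{\R^{2n}}\langle u_{i\lambda}(x'+x),u_{i\lambda}(x')\rangle\,dx'.
\]
The last integral is the inverse Fourier transform of $|\hat u_{i\lambda}|^2$, whose
$L^1$-norm does not depend on $\lambda$. So \eqref{planch}, \eqref{abs} and Fubini's
theorem give
\[
\hat\phi(ye_1)=\frac1{4\pi}\sum_{\sigma\subset\nu}\int_\R
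\Theta^\nu_{\sigma,\lambda}(f)\,|W_{i\lambda}(y)|^2\,d\lambda\qquad(y>0).
\]
Integrate over $y>\epsilon$ against $dy/y$, and let $\epsilon\to0$. We have
$\int_\delta^\infty\cos t\,dt/t=-\log\delta+\mathrm{const}+o(1)$ as $\delta\to0$, and
the mean of $\log|x_1|$ over a sphere around $0$ is $\log|x|+\mathrm{const}$. Hence the
left side becomes
\[
-T(f)\log\epsilon-T_{\log}(f)+b\,T(f)+o(1).
\]
On the right side we apply Lemma \ref{green}. By Dirichlet's integral and the
Riemann--Lebesgue lemma,
\[
\lim_{\epsilon\to0}\int_\R\Theta^\nu_{\sigma,\lambda}(f)
\frac{\Iim(\epsilon^{2i\lambda}\vartheta(\lambda))}\lambda\,d\lambda
=-\pi\,\vartheta(0)\,\Theta^\nu_{\sigma,0}(f).
\]
The coefficients of $\log\epsilon$ now give the first formula, and the constant terms
give the second.
\end{proof}

\section{The trace formula}\label{sectf}

We use the following standard facts about Eisenstein series, see \cite{Wa} and
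\cite[section 3]{MP}. By \eqref{neat}, the $\sigma$-isotypic part of the representation
induced from the cusps is $\boldsymbol\pi_{\sigma,\lambda}=1\otimes\pi_{\sigma,\lambda}$
on $\C^{p\dim\sigma}\otimes\mathcal H^\sigma$. The scattering matrix
$\mathbf C(\sigma:s)$ intertwines $\boldsymbol\pi_{\sigma,-is}$ with
$\boldsymbol\pi_{w_0\sigma,is}$. Its restriction $\mathbf C(\nu:\sigma:s)$ to the
$K$-type $\nu$ is meromorphic on $\C$, its poles with $\Real(s)\geq0$ lie in $(0,n]$,
and
\begin{equation}\label{fe}
\mathbf C(w_0\sigma:-s)\,\mathbf C(\sigma:s)=\Id,\qquad
\mathbf C(\sigma:s)^*=\mathbf C(w_0\sigma:\bar s).
\end{equation}
Let $\pi_{\Gamma,d}$ be the representation of $G$ on the discrete part of
$L^2(\Gamma\backslash G)$. The classical, non-invariant trace formula is the following
statement \cite[Theorem 8.4]{Wa}, \cite[p.~299]{OW}. See \cite[sections 5 and 6]{MP} for
the normalization and \cite{Do}, \cite{Mu} for the bounds.

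\begin{thrm}\label{tf}
There is a constant $C(\Gamma)$ such that for every test function $f$
\begin{multline*}
\Tr\pi_{\Gamma,d}(f)-\frac1{4\pi}\sum_\sigma\int_\R\Tr\bigl(\boldsymbol\pi_{\sigma,\lambda}(f)
(\mathbf C^{-1}\mathbf C')(\sigma:i\lambda)\bigr)d\lambda
+\frac14\sum_{\sigma=w_0\sigma}\Tr\bigl(\boldsymbol\pi_{\sigma,0}(f)\mathbf C(\sigma:0)\bigr)\\
=H(f)+\vol(X)f(1)+C(\Gamma)T(f)+p\,T_{\log}(f),
\end{multline*}
where
\[
H(f)=\sum_\sigma\sum_{[\gamma]}\frac{L(\gamma,\check\sigma)}{2\pi}
\int_\R\Theta_{\sigma,\lambda}(f)e^{-i\lambda\ell(\gamma)}d\lambda .
\]
For each $K$-type $\nu$, the number of $L^2$-eigenvalues of $-\Omega$ below $R$ and the
integral $\int_{-R}^R|\Tr(\mathbf C^{-1}\mathbf C')(\nu:\sigma:i\lambda)|\,d\lambda$
grow at most polynomially in $R$.
\end{thrm}

The Knapp--Stein operator $F\mapsto\int F(\bar n_xw\,\cdot)\,dx$ intertwines
$\pi_{\sigma,-is}$ with $\pi_{w_0\sigma,is}$. Identify $\mathcal H^\sigma$ with
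$\mathcal H^{w_0\sigma}$ by $F\mapsto F(w\,\cdot)$. By \eqref{intu}, the operator then
acts on the $K$-type $\nu$ by $c_\nu(\sigma:s)$. Schur's lemma, applied for
$s\in i\R\setminus\{0\}$, yields
\begin{equation}\label{factor}
\mathbf C(\nu:\sigma:s)=\rho_\nu(s)\,\mathbf T(\sigma:s)\otimes\Id .
\end{equation}
Here $\mathbf T(\sigma:s)$ is a square matrix of size $p\dim\sigma$ that does not depend
on $\nu$. It is meromorphic, as the case $\nu=\nu_\sigma$ shows. We define
\[
\varphi(\sigma:s):=\det\mathbf T(\sigma:s),\qquad
\Phi(\sigma:s):=\varphi(\sigma:s)\,\bigl(\det S(\sigma:s)\bigr)^p .
\]
Thus $\det\mathbf C(\nu_\sigma:\sigma:s)=\varphi(\sigma:s)^{\dim\nu_\sigma}$. Other
identifications change this determinant only by a constant factor. By \eqref{fe} and
\eqref{defS}, the function $\Phi$ has no zeros or poles on $i\R$, and
$\Phi(\sigma:s)\Phi(w_0\sigma:-s)$ is constant.

If $\sigma=w_0\sigma$, then $\mathbf C(\sigma:0)$ is an involution that commutes with
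$\boldsymbol\pi_{\sigma,0}$. By Schur's lemma it comes from an involution of
$\C^{p\dim\sigma}$. Let $c_1(\sigma)$ be the multiplicity of the eigenvalue $-1$ of the
latter.

\begin{prop}\label{tf2}
For every test function $f$ one has
\begin{multline*}
\Tr\pi_{\Gamma,d}(f)-\frac1{4\pi}\sum_\sigma\int_\R\frac{\Phi'}\Phi(\sigma:i\lambda)\,
\Theta_{\sigma,\lambda}(f)\,d\lambda
-\frac12\sum_{\sigma=w_0\sigma}c_1(\sigma)\Theta_{\sigma,0}(f)\\
=H(f)+\vol(X)f(1)+(C(\Gamma)+pb)\,T(f).
\end{multline*}
\end{prop}

\begin{proof}
Insert Proposition \ref{woi} into Theorem \ref{tf}. By \eqref{factor}, the coefficient
of $-\frac1{4\pi}\Theta^\nu_{\sigma,\lambda}(f)$ on the left becomes
\[
\Bigl(\frac{\varphi'}\varphi+p\dim\sigma\,\frac{\rho_\nu'}{\rho_\nu}\Bigr)
+p\Bigl(\Tr(S^{-1}S')-\dim\sigma\,\frac{\rho_\nu'}{\rho_\nu}\Bigr)=\frac{\Phi'}\Phi,
\]
which does not depend on $\nu$. For $\sigma=w_0\sigma$ the coefficient of
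$\Theta_{\sigma,0}(f)$ becomes
$\frac14(p\dim\sigma-2c_1(\sigma))-\frac14p\dim\sigma$.
\end{proof}

\section{The Selberg zeta function}\label{seczeta}

Fix $\sigma\in\hat M$. With the notation of section \ref{operators} and for
$r\in\C\setminus\{0\}$, put
\[
\begin{array}{lll}
\mathcal N(r):=\ms(r^2), & \mathcal N(0):=2\ms(0)-c_1(\sigma)
& \text{if }\sigma=w_0\sigma,\\[3pt]
\mathcal N(r):=\frac12\bigl(\ms(r^2)+d(r)-d(-r)\bigr),\quad & \mathcal N(0):=\ms(0)
& \text{if }\sigma\neq w_0\sigma.
\end{array}
\]
These numbers are integers, because $A(\sigma)=D(\sigma)^2$ implies
$\ms(r^2)\equiv d(r)+d(-r)$ modulo $2$. All but finitely many $r$ with
$\mathcal N(r)\neq0$ are real.

\begin{prop}\label{wave}
Let $g\in C_c^\infty((0,\infty))$ and $h(\lambda)=\int g(t)e^{i\lambda t}dt$. Then
\[
\sum_{[\gamma]}L(\gamma,\sigma)\,g(\ell(\gamma))=\sum_r\mathcal N(r)h(r)
-\frac1{2\pi}\int_\R\frac{\Phi'}\Phi(\check\sigma:i\lambda)\,h(\lambda)\,d\lambda .
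\]
\end{prop}

\begin{proof}
On $G/K$ consider the operator $\int g(t)\cos(t\sqrt{A(\sigma)})\,dt$ and, if
$\sigma\neq w_0\sigma$, the operator $i\int g(t)\sin(tD(\sigma))\,dt$. By ellipticity
and finite propagation speed, they are convolutions with smooth, compactly supported
kernels. Let $f_0$ be the fibrewise supertrace of the first kernel and $f_1$ the
fibrewise trace of the second. These are test functions. For an irreducible unitary
representation $\pi$, the numbers $\Tr\pi(f_0)$ and $\Tr\pi(f_1)$ are the supertrace and
the trace of the corresponding operators on $(\mathcal H_\pi\otimes V)^K$, cf.\
\cite{BM}.

Take $f=2f_0$ if $\sigma=w_0\sigma$, and $f=f_0+f_1$ otherwise. The definition of the
$m_\nu$ and \eqref{dirac} give in both cases
\[
\Theta_{\sigma',\lambda}(f)=\delta_{\sigma',\check\sigma}\,h(\lambda)
+\delta_{\sigma',w_0\check\sigma}\,h(-\lambda).
\]
We apply Proposition \ref{tf2}. Since $g$ vanishes near $0$, the integral of $h$ against
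any polynomial is zero. So $f(1)=T(f)=0$, by \eqref{planch} and Proposition \ref{woi}.
Since $g$ vanishes on the negative axis, $H(f)=\sum L(\gamma,\sigma)g(\ell(\gamma))$.
The first and third terms on the left add up to $\sum\mathcal N(r)h(r)$, by the
definition of $\mathcal N$. Finally, $h(\lambda)$ and $h(-\lambda)$ contribute equally
to the second term, because
$\frac{\Phi'}\Phi(w_0\check\sigma:-s)=\frac{\Phi'}\Phi(\check\sigma:s)$.
\end{proof}

We can now state and prove the precise form of Theorem \ref{main}. Zeros have positive
order and poles have negative order. For a pole $z$ of one of the determinants below,
$m(z)$ denotes its multiplicity divided by $\dim\nu_\sigma$.

\begin{thrm}\label{precise}
For every $\sigma\in\hat M$ the function $Z(s,\sigma)$ extends meromorphically to $\C$.
Its divisor is the sum of the following contributions.
\begin{enumerate}
\item Order $\mathcal N(r)$ at $s=ir$, for every $r\in\C$, including $r=0$.
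\item Order $-m(\beta)$ at $s=-\beta$, for every pole $\beta\in(0,n]$ of
$\det\mathbf C(\nu_\sigma:\sigma:s)$.
\item Order $m(\eta)$ at every pole $\eta$ of $\det\mathbf C(\nu_\sigma:\check\sigma:s)$
with $\Real(\eta)<0$. Here $\check\sigma=\sigma$ for even $n$ and
$\check\sigma=w_0\sigma$ for odd $n$.
\item At $s=-l$, for every $l>0$ with $l-|k_n|\in\{0,1,2,\dots\}$, the order
\begin{equation}\label{trivial}
-p\sum_{\substack{\mu\subset\sigma\\ l\notin I(\mu)}}\dim\mu
=-p\dim\sigma+p\sum_{j:\ l<l_j}c_{j,l}(\sigma),\qquad
c_{j,l}(\sigma):=\dim\sigma\prod_{i\neq j}\frac{l^2-l_i^2}{l_j^2-l_i^2}.
\end{equation}
\end{enumerate}
\end{thrm}

\begin{proof}
Let $\ell_0$ be the length of a shortest closed geodesic. Choose $\chi\in C^\infty(\R)$
with $\chi(t)=0$ for $t\leq\ell_0/2$ and $\chi(t)=1$ for $t\geq\ell_0$. Put
\[
\psi(z):=\frac1z\int_\R\chi'(t)e^{-zt}dt .
\]
The only pole of $\psi$ is a simple pole at $0$ with residue $1$, and $\psi$ decreases
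rapidly on vertical strips. For $g(t)=(\chi(t)-\chi(t-R))e^{-st}$ one has
$h(\lambda)=(1-e^{-R(s-i\lambda)})\,\psi(s-i\lambda)$. Take $\Real(s)$ large and let
$R\to\infty$ in Proposition \ref{wave}. By \eqref{logder} and the polynomial bounds in
Theorem \ref{tf},
\[
\frac{Z'}Z(s,\sigma)=\sum_r\mathcal N(r)\,\psi(s-ir)-J(s),\qquad
J(s):=\frac1{2\pi i}\int_{i\R}\frac{\Phi'}\Phi(\check\sigma:z)\,\psi(s-z)\,dz .
\]
The series is meromorphic on $\C$, with simple poles of residue $\mathcal N(r)$ at the
points $ir$. The integral $J(s)$ is holomorphic off $i\R$. Since $\Phi'/\Phi$ is
holomorphic near $i\R$, we may push any bounded part of the contour slightly to the
left. This continues $J$ holomorphically from the right half-plane across $i\R$. By the
residue theorem, the continuation equals $J(s)+\frac{\Phi'}\Phi(\check\sigma:s)$ for
$\Real(s)<0$.

Thus $Z'/Z$ is meromorphic on $\C$, with simple poles and integer residues. Hence $Z$ is
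meromorphic on $\C$, and
\[
\ord_sZ(\cdot,\sigma)=\mathcal N(-is)-
\begin{cases}
0,&\Real(s)\geq0,\\
\ord_s\varphi(\check\sigma:\cdot)+p\,\ord_s\det S(\check\sigma:\cdot),&\Real(s)<0.
\end{cases}
\]
The first term gives (1), and the poles of $\varphi(\check\sigma:\cdot)$ give (3). By
\eqref{fe}, the zeros of $\varphi(\check\sigma:\cdot)$ in $\Real(s)<0$ are the negatives
of the poles of $\varphi(w_0\check\sigma:\cdot)$ in $\Real(s)>0$. These poles lie in
$(0,n]$, and at real points $\varphi(\sigma:\cdot)$ and $\varphi(w_0\sigma:\cdot)$ have
the same order, again by \eqref{fe}. This gives (2). The scalar \eqref{defS} is the same
for $\sigma$ and $\check\sigma$. In $\Real(s)<0$ it has no poles, and its zeros are
simple and lie at those points $-l$ of (4) for which $l\notin I(\mu)$. This gives the
left side of \eqref{trivial}.

It remains to bring this order into the form used in \cite{Pf}, that is, to show
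\[
\sum_{\mu:\ l\in I(\mu)}\dim\mu=\sum_{j:\ l<l_j}c_{j,l}(\sigma).
\]
Both sums are empty if $l\geq l_1$. Otherwise choose $a$ with $l_{a+1}\leq l<l_a$, and
put $x_j=\mu_j+n-j$. The left sum runs over $l_{a+1}<x_a\leq l$ and
$l_{j+1}<x_j\leq l_j$ for $j\neq a$. By Weyl's formula, $\dim\mu$ is a constant multiple
of $\det\bigl((x_j-\frac12)^{2q-1}\bigr)_{j,q<n}$. Let $v=(v_1,\dots,v_{n-1})$, where
$v_q$ is an even polynomial of degree $2q$ with
$v_q(x)-v_q(x-1)=(x-\frac12)^{2q-1}$. Summing row by row, we obtain the same multiple of
the determinant with $a$-th row $v(l)-v(l_{a+1})$ and other rows $v(l_j)-v(l_{j+1})$.
This is a polynomial in $l^2$ of degree less than $n$. By row operations, its value at
$l=l_j$ is $\sum_{\mu\subset\sigma}\dim\mu=\dim\sigma$ for $j\leq a$, and $0$ for $j>a$.
By Lagrange interpolation it equals $\sum_{j\leq a}c_{j,l}(\sigma)$.
\end{proof}

\end{document}
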